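# The Meixner class of vector-valued free noise and the classification of tracial free Meixner laws

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Known results

Bożejko and Lytvynov [BL] considered scalar noises with freely independent values and locally uniformly bounded jumps. They proved that the orthogonal polynomials of such a noise are continuous polynomials if and only if
$$\omega(t)=\partial_t^\dagger+\lambda(t)\partial_t^\dagger\partial_t+\partial_t+\eta(t)\partial_t^\dagger\partial_t\partial_t$$
with $\lambda$ and $\eta\ge0$ continuous. Anyon and monotone analogues, also scalar, were proved in [BLR] and [LR].

In one variable, free Meixner laws fall into six types; see [BB]. In $d$ non-commuting variables, Anshelevich [A1] derived the general quadratic equation (Q) below for the free cumulants. The following is known about its tracial solutions.

* When the quadratic coefficient $C$ vanishes and the moments are real, they are rotated free products [A1].
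* For diagonal $C$ there is a Fock model, and there are tracial examples with scalar $C$ [A2]. Further examples with scalar $C$ are given in [AM2].
* Anshelevich and Mashburn [AM1] start from a given, possibly infinite-dimensional, $*$-algebra. They give conditions for traciality, and structure theorems when the quadratic coefficient is zero or is multiplication by a central element.

The classical counterpart is the classification of quadratic natural exponential families. Casalis [Ca] solved the case of a scalar quadratic coefficient and found $2d+4$ types.

### New results

**Theorem A** extends the main theorem of [BL] to noises with any finite number of non-commuting components. The components need not be free from one another, and the state need not be tracial. The boundedness hypothesis is removed and becomes a conclusion.

**Theorems B and C** classify all tracial solutions of (Q), in every finite dimension and with no assumption on $C$. They give an explicit list with complete invariants, and decide exactly which solutions are states and which are freely infinitely divisible. In particular, they list the local laws of all tracial Meixner noises. To my knowledge, such a classification was previously available only in the special cases above.

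## 2. Statements

### 2.1. Quadratic cumulant functionals

Let $V=\mathbb C^d$, with standard basis $(e_i)$, coordinatewise conjugation $x^*$, bilinear form $(x,y)=\sum x_iy_i$, and inner product $\langle x,y\rangle=(x^*,y)$. Adjoints are denoted by $\dagger$ and transposes by $\top$. Let $\mathcal P=\bigoplus_{n\ge1}V^{\otimes n}$ be the $*$-algebra of non-commutative polynomials without constant term.

A *cumulant functional* is a linear map $R:\mathcal P\to\mathbb C$ with
$$R(p^*)=\overline{R(p)},\qquad R(x)=0,\qquad R(xy)=(x,y)\qquad(x,y\in V).$$
It is the free cumulant functional of a unique unital functional $\varphi_R$ on $\mathbb C\oplus\mathcal P$ [NS]. Since non-crossing partitions are invariant under rotation, $\varphi_R$ is tracial if and only if $R$ is. We call $R$ *Lévy* if $R(p^*p)\ge0$ on $\mathcal P$. This is the usual condition for free infinite divisibility.

Put $D_i=\sum_wR(e_iw)z_w$ and $D_{ij}=\sum_wR(e_ie_jw)z_w$. Here $w$ runs over all words in the $e_i$, including the empty word, and the variables $z_i$ do not commute. We call $R$ *quadratic* if
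$$D_{ij}=\delta_{ij}+\sum_k\lambda_{ijk}D_k+\sum_{k,l}\gamma_{ijkl}D_kD_l. \tag{Q}$$
If in addition $\varphi_R$ is a state, we call it a *free Meixner law*.

Encode the coefficients by operators $\lambda(x),\gamma(x,y)\in\operatorname{End}V$, linear in $x$ and $y$, and by $C\in\operatorname{End}(V\otimes V)$:
$$\lambda_{ijk}=(e_i,\lambda(e_j)e_k),\qquad \gamma_{ijkl}=(e_i,\gamma(e_j,e_k)e_l)=(e_j\otimes e_i,\,C(e_k\otimes e_l)).$$
For any $(\lambda,C)$, equation (Q) recursively determines a linear functional $R_{\lambda,C}$ vanishing on $V$. Conversely, this functional determines $(\lambda,C)$, since
$$R(xyz)=(x,\lambda(y)z),\qquad R(wxyz)=(w,\lambda(x)\lambda(y)z)+(w,\gamma(x,y)z). \tag{1}$$

Call $(\lambda,C)$ *admissible* if
$$\lambda(x)^\dagger=\lambda(x^*),\qquad C^\dagger=C,\qquad[\lambda(x)\otimes1,C]=0,\qquad[C\otimes1,1\otimes C]=0. \tag{2}$$
The commutation relations say that the first-leg slices of $C$ commute with $\lambda(V)$ and with the second-leg slices. So all admissible pairs are obtained by choosing a unital $*$-subalgebra $\mathcal L\subset\operatorname{End}V$, a $*$-linear map $\lambda:V\to\mathcal L$, and a self-adjoint $C\in\mathcal L'\otimes\mathcal L$.

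### 2.2. The characterization

Let $T$ be a locally compact, second countable Hausdorff space, and let $\sigma$ be a non-atomic Radon measure on $T$ with full support. Let $(R_t)_{t\in T}$ be Lévy cumulant functionals such that each function $t\mapsto R_t(p)$ is locally integrable.

Put $\mathcal D_n=C_c(T^n;V^{\otimes n})$ and $\mathcal D_0=\mathbb C$. The *free noise* with local laws $R_t$ is the family $(X(f))_{f\in\mathcal D_1}$, with state $\tau$, whose free cumulants are
$$\kappa(X(f_1),\dots,X(f_n))=\int_TR_t(f_1(t)\cdots f_n(t))\,\sigma(dt). \tag{3}$$
Its construction is recalled in Section 4.

The *continuous polynomials* are $\mathbf{CP}=\bigoplus_n\mathcal D_n$, where $F\in\mathcal D_n$ stands for the monomial $\langle F,\omega^{\otimes n}\rangle$. Let $P(F)\in L^2(\tau)$ be the projection of this monomial onto the orthogonal complement of the continuous polynomials of degree less than $n$. Extend $P$ linearly to $\mathbf{CP}$.

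**Theorem A.** *The following are equivalent.*

1. *$P(F)$ is a continuous polynomial for every $F\in\mathbf{CP}$.*
2. *Every $X(f)$ maps $P(\mathbf{CP})$ into itself.*
3. *There is a continuous family $(\lambda_t,C_t)$ of admissible pairs with $C_t\ge0$ such that $R_t=R_{\lambda_t,C_t}$ for almost every $t$.*

*In this case the $X(f)$ are bounded, and $X(f)P(F)=P(Y(f)F)$, where $Y(f)=\sum_j\int f_j(t)\,\omega_j(t)\,\sigma(dt)$ and*
$$\omega_j(t)=\partial^\dagger_{t,j}+\sum_{i,k}\lambda_{ijk}(t)\,\partial^\dagger_{t,i}\partial_{t,k}+\partial_{t,j}+\sum_{i,k,l}\gamma_{ijkl}(t)\,\partial^\dagger_{t,i}\partial_{t,l}\partial_{t,k}. \tag{4}$$
*The state $\tau$ is tracial if and only if every $R_{\lambda_t,C_t}$ is tracial.*

Here $\partial^\dagger_{t,j}$ and $\partial_{t,j}$ are free creation and annihilation of the component $j$ at the point $t$. The theorem of [BL] is the case $d=1$, $R_t(e_1^{n+2})=\int s^n\mu(t,ds)$, $C_t=\eta(t)$.

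### 2.3. The classification

A *Frobenius $*$-algebra* will mean a finite-dimensional complex associative $*$-algebra $A$, not necessarily unital, with a non-degenerate symmetric bilinear form such that
$$(ab,c)=(a,bc),\qquad(a^*,b^*)=\overline{(a,b)}.$$
The hermitian form $\langle a,b\rangle=(a^*,b)$ may be indefinite.

A *Meixner pair* $(A,B)$ consists of such an algebra and a $*$-subalgebra $B$ with the following properties:

* $B$ is $*$-isomorphic to a $C^*$-algebra $\bigoplus_iM_{n_i}$, possibly zero;
* $V:=B^\perp$ is positive definite;
* no non-zero $b\in B$ satisfies $bV=0$.

Then $A=B\oplus V$ as $B$-bimodules. Let $E:A\to B$ be the corresponding projection. On $B$ the form equals $\sum_i\theta_i\operatorname{Tr}(b_ib_i')$, with *weights* $\theta_i\in\mathbb R\setminus\{0\}$. Identify $V$ with $\mathbb C^d$ by an orthonormal basis of self-adjoint elements, and set
$$\lambda(x)y=xy-E(xy),\qquad\gamma(x,y)z=-E(xy)z, \tag{5}$$
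with products taken in $A$.

**Theorem B.** *Formula (5) gives a bijection between isomorphism classes of Meixner pairs with $\dim A-\dim B=d$ and $O(d)$-orbits of tracial quadratic cumulant functionals in $d$ variables. Moreover:*

* *$R$ is Lévy if and only if $\theta_i<0$ for all $i$;*
* *$\varphi_R$ is a state if and only if $\theta_i\in(-\infty,0)\cup[n_i,\infty)$ for all $i$.*

We now list the Meixner pairs. Start with $B=\bigoplus_iM_{n_i}$ and give each block one of five types. The type specifies a number $s_i$ and, except in the first case, a Frobenius $*$-algebra containing the block, called its *core*.

1. **Binomial.** There is no core, and $s_i=0$.

2. **Pascal.** The core is $M_{n_i}$, with the usual involution and the form $-s_i\operatorname{Tr}(ab)$, where $s_i>0$.

3. **Hyperbolic.** The core is $M_{n_i}\oplus M_{n_i}$, with $(a,a')^*=(a'^\dagger,a^\dagger)$ and the form $\zeta_i\operatorname{Tr}(ab)+\bar\zeta_i\operatorname{Tr}(a'b')$. Here $\operatorname{Im}\zeta_i\ge0$ and $s_i=-2\operatorname{Re}\zeta_i>0$. The block is embedded diagonally.

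4. **Chiral.** These blocks come in unordered pairs $\{i,i'\}$, embedded block-diagonally in a common core $M_{n_i+n_{i'}}$. The involution is $a^*=Ja^\dagger J$ with $J=\operatorname{diag}(1_{n_i},-1_{n_{i'}})$. The form is $-s_i\operatorname{Tr}(ab)$, where $s_i=s_{i'}>0$.

5. **Gamma.** Each of these blocks has a number $s_i>0$, and they all share the core $Z$ defined next.

Let $I_0$ index the gamma blocks, and let $B_0$ be their sum; it may be zero. Choose a finite multigraph on $I_0\sqcup\{0\}$ and put $n_0=1$. Each non-loop edge gives two opposite arrows $a,\bar a$, and each loop gives one arrow $a=\bar a$. Define
$$U=\bigoplus_{a:i\to j}M_{n_i\times n_j},\qquad Z=B_0\oplus U\oplus B_0\varepsilon .$$
The symbol $\varepsilon$ is central and self-adjoint, with $\varepsilon^2=0$ and $\varepsilon U=0$. For $b,b'\in B_0$ and $u,v\in U$, with the convention $b_0=b_0'=0$, put
$$(bu)_a=b_iu_a,\quad(ub')_a=u_ab'_j\quad(a:i\to j),\qquad(u^*)_a=u_{\bar a}^\dagger,$$
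$$uv=\Big(\sum_{a\text{ leaving }i}u_av_{\bar a}\Big)_{i\in I_0}\varepsilon .$$
The form on $Z$ is
$$(b+u+c\varepsilon,\ b'+v+c'\varepsilon)=\sum_{i\in I_0}\operatorname{Tr}(-s_ib_ib_i'+b_ic_i'+c_ib_i')+\sum_a\operatorname{Tr}(u_av_{\bar a}).$$
This is a matrix variant of the zigzag algebra of a graph [HK].

Finally, choose a $C^*$-algebra $A_+=\bigoplus_jM_{N_j}$, possibly zero, with form $\sum_jw_j\operatorname{Tr}(a_jb_j)$, where $w_j>0$. Choose a $*$-homomorphism $\psi:B\to A_+$, not necessarily unital. It is specified by multiplicities $k_{ij}\ge0$ with $\sum_ik_{ij}n_i\le N_j$.

Let $A$ be the orthogonal direct sum of $A_+$ and the cores. Embed $B$ in $A$ by the sum of $\psi$ and the inclusions into the cores. The weights are then
$$\theta_i=\sum_jk_{ij}w_j-s_i. \tag{6}$$

**Theorem C.** *Up to isomorphism, the Meixner pairs are exactly the pairs just constructed for which:*

* *$\theta_i<0$ for every non-binomial block;*
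* *$\psi$ is non-zero on every binomial block and every Pascal block;*
* *the image of a binomial block is never itself a simple summand of $A_+$.*

*The types, the chiral pairing, the multigraph and the numbers $n_i,s_i,\zeta_i,N_j,w_j,k_{ij}$ are complete invariants, up to relabelling the blocks of $B$ and $A_+$.*

Thus the tracial free Meixner laws are the members of this list with $\theta_i\ge n_i$ on the binomial blocks. The local laws of tracial Meixner noises are the members with no binomial block.

## 3. The quadratic equation

The two lemmas of this section extend Fock space computations of [A2] and [AM1] to arbitrary $C$.

Given any $(\lambda,C)$, define operators on $\mathcal P$ by
$$S(x)\xi=x\otimes\xi+(\lambda(x)\otimes1)\xi+\Gamma(x)\xi,$$
where $\Gamma(x)$ vanishes on $V$ and $\Gamma(x)(y\otimes z\otimes\xi)=\gamma(x,y)z\otimes\xi$. Put
$$\rho(x_1\cdots x_n)=S(x_1)\cdots S(x_{n-1})x_n.$$
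The map $\rho$ is *unitriangular*: it preserves the top-degree term. Hence it is a bijection of $\mathcal P$.

Write $[\xi]_n$ for the component of degree $n$. Let $G=\bigoplus G_n$, where $G_1=1$ and $G_n=C_{n-1,n}\cdots C_{23}C_{12}$. The subscripts indicate the tensor factors on which $C$ acts.

**Lemma 1.** *Let $R=R_{\lambda,C}$.*

(a) *$R(xq)=(x,[\rho q]_1)$ for $x\in V$ and $q\in\mathcal P$.*

(b) *$R$ is hermitian if and only if $(\lambda,C)$ is admissible. In that case $R(p^*q)=\langle\rho p,G\rho q\rangle$, and $R$ is Lévy if and only if $C\ge0$.*

(c) *In the Lévy case, $\|S(x)\|\le\|\lambda(x)\|+2\|C\|^{1/2}\|x\|$ for the seminorm defined by $G$.*

*Proof.* (a) Put $m(w)=[\rho w]_1$. In a term of $[\rho w]_2$, apply the operators from right to left and consider the last moment at which the degree is one. The remaining operators do not touch the rightmost tensor factor. Therefore $[\rho w]_2=\sum_{w=w'w''}m(w')\otimes m(w'')$, with $w',w''$ non-empty, and
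$$m(yw)=\lambda(y)m(w)+\sum_{w=w'w''}\gamma(y,m(w'))\,m(w''). \tag{7}$$
Together with $m(y)=y$, this is (Q).

(b) Define a sesquilinear form by $\{\rho p,\rho q\}=R(p^*q)$. It satisfies $\{S(x)\xi,\eta\}=\{\xi,S(x^*)\eta\}$. For $p=x_1\cdots x_k$ and $\eta\in V^{\otimes n}$, part (a) gives
$$\{\rho p,\eta\}=\langle x_k,[S(x_{k-1}^*)\cdots S(x_1^*)\eta]_1\rangle .$$
This is $0$ if $k<n$, and $\langle p,G_n\eta\rangle$ if $k=n$. By unitriangularity, the same two formulas hold for $\{p,\eta\}$.

Suppose $R$ is hermitian. Then different degrees are orthogonal and each $G_n$ is self-adjoint. The cases $n=2,3$ give $C=C^\dagger$ and $[C_{12},C_{23}]=0$. The adjoint relation in degree $n$ reads
$$(\lambda(x)^\dagger\otimes1)G_n=G_n(\lambda(x^*)\otimes1).$$
The cases $n=1,2$ give the rest of (2).

Conversely, assume (2). Then $G_n$ is self-adjoint and commutes with $\lambda(x)\otimes1$. Also
$$\langle x\otimes\xi,G_{n+1}\eta\rangle=\langle x\otimes\xi,(1\otimes G_n)C_{12}\eta\rangle=\langle\xi,G_n\Gamma(x^*)\eta\rangle .$$
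So $S(x^*)$ is adjoint to $S(x)$ for the form given by $G$. By (a), $R(p^*q)=\langle\rho p,G\rho q\rangle$, and $R$ is hermitian. Finally $G_2=C$, and a product of commuting positive operators is positive.

(c) The operator $\lambda(x)\otimes1$ commutes with $G_n\ge0$, and $G_{n+1}\le\|C\|(1\otimes G_n)$. This bounds the neutral and creation parts. The operator $\Gamma(x)$ is the adjoint of creation by $x^*$. ∎

**Lemma 2.** *Let $W$ be any vector space with a bilinear form $\beta$ and maps $\lambda,\gamma$ as above. On $\mathbb C\Omega\oplus\bigoplus_{n\ge1}W^{\otimes n}$, define $S(x)$ as before, with $S(x)\Omega=x$. Put $a(x)(y\otimes\xi)=\beta(x,y)\xi$ and $a(x)\Omega=0$. Then the vacuum free cumulants of the operators $S(x)+a(x)$ are*
$$\kappa(x_1,\dots,x_n)=\beta(x_1,[S(x_2)\cdots S(x_n)\Omega]_1).$$

*Proof.* Expand a vacuum moment into words in the four kinds of operators, and track the tensor degree from right to left. Match each $a$ that lowers the degree from $h+1$ to $h$ with the most recent creation from degree $h$. The subword from this creation to this $a$ does not touch the $h$ rightmost tensor factors. It therefore acts as a scalar, equal to its own vacuum moment.

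These subwords are nested or disjoint. Only $a$ can return to degree zero, so the words contributing to a moment are exactly the concatenations of such subwords.

From the subword containing position $1$, delete its maximal proper subwords of this kind. What remains is an arbitrary term of the stated expression $\kappa(x_{i_1},\dots,x_{i_k})$, where $1=i_1<\dots<i_k$. Each gap, and the tail after $i_k$, is an arbitrary term of the corresponding moment. Summing gives the recursion that defines free cumulants. ∎

**Corollary 3.** *For admissible $(\lambda,C)$, the functional $\varphi_{R_{\lambda,C}}$ is a state if and only if $1+C\ge0$.*

*Proof.* By Lemmas 1 and 2, it is the vacuum law of the operators $X(x)=S(x)+a(x)$, with $\beta=(\cdot,\cdot)$. In degrees at least two, adding $a(x)$ replaces $C$ by $1+C$. Let $\tilde G$ be built from $1+C$ as $G$ is built from $C$, with $\tilde G_0=1$. The adjoint computation of Lemma 1 gives
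$$\varphi(p^*p)=\langle p(X)\Omega,\tilde G\,p(X)\Omega\rangle .$$
The map $p\mapsto p(X)\Omega$ is unitriangular, and $\tilde G\ge0$ if and only if $1+C\ge0$. ∎

## 4. Proof of Theorem A

### 4.1. The Fock model

We use the standard realization of free noise [GSS, BL]. Let $H_t$ be the Hausdorff completion of $\mathcal P$ for the form $R_t(p^*q)$. Let $K_{n,t}$ be the orthogonal complement of the polynomials of degree less than $n$ in those of degree at most $n$. Thus $K_{1,t}=V$.

Let $p_t:V^{\otimes n}\to K_{n,t}$ be the projection, and extend $p_t$ linearly to $\mathcal P$. Left multiplications by $x$ and $x^*$ are formally adjoint, so there is a three-term relation
$$x\,p_t\xi=p_t(x\otimes\xi)+L^0_t(x)p_t\xi+L^-_t(x)p_t\xi.$$
Here $L_t^0(x)$ preserves $K_{n,t}$, and $L_t^-(x)$ maps it to $K_{n-1,t}$, with $K_{0,t}=0$.

Let $\mathcal F$ be the full Fock space over $\int^\oplus H_t\,\sigma(dt)$. For a composition $\alpha=(n_1,\dots,n_k)$ of $n=|\alpha|$, put
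$$K_\alpha=\int^\oplus_{T^k}K_{n_1,t_1}\otimes\cdots\otimes K_{n_k,t_k}\,d\sigma^{\otimes k},\qquad\mathcal F_n=\bigoplus_{|\alpha|=n}K_\alpha .$$
Then $\mathcal F=\bigoplus_n\mathcal F_n$, with $\mathcal F_0=\mathbb C\Omega$.

Set $X(f)=a^+(f)+a^0(f)+a^-(f)$. Here $a^+(f)$ is creation, $a^-(f)=a^+(f^*)^\dagger$, and $a^0(f)$ multiplies the first factor on the left by $f(t_1)$. We define $a^0(f)$ fibrewise on each $\mathcal F_n$, with values in measurable sections. Condition 2 is understood in this sense, so it presupposes no boundedness. Lemma 2, with $\gamma=0$ and $\beta(g,h)=\int R_t(gh)\,d\sigma$, gives (3).

Each term of $X(f_1)\cdots X(f_n)\Omega$ is obtained from $F=f_1\otimes\dots\otimes f_n$ by identifying groups of variables and integrating some of the groups against $R_t\,\sigma(dt)$. The same finite formula defines $F\Omega$ for every $F\in\mathcal D_n$, and $X(f)(F\Omega)=(f\otimes F)\Omega$.

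By local integrability, $F\mapsto F\Omega$ is continuous under uniform convergence with supports in a fixed compact set. Sums of product kernels are dense for this convergence. We put $\tau(F)=\langle\Omega,F\Omega\rangle$, so that $L^2(\tau)$ is the closure of $\mathbf{CP}\,\Omega$.

The next lemma is the vector-valued form of the decomposition in [BL, Section 3].

**Lemma 4.** *The closure of $\bigoplus_{m\le n}\mathcal D_m\Omega$ is $\bigoplus_{m\le n}\mathcal F_m$. For $F\in\mathcal D_n$, the vector $P(F)$ lies in $\mathcal F_n$ and has components*
$$P(F)_\alpha(t_1,\dots,t_k)=(p_{t_1}\otimes\cdots\otimes p_{t_k})\,F(\underbrace{t_1,\dots,t_1}_{n_1},\dots,\underbrace{t_k,\dots,t_k}_{n_k}). \tag{8}$$
*In particular, $P$ is injective.*

*Proof.* The terms of $F\Omega$ containing no $a^-$ are the diagonal restrictions of $F$ indexed by the compositions of $n$. All other terms lie in $\bigoplus_{m\le n-2}\mathcal F_m$. Hence $F\Omega\in\bigoplus_{m\le n}\mathcal F_m$, and its $\mathcal F_n$-component is given by (8). By induction on $n$, it suffices to show that these components are dense in $\mathcal F_n$.

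Suppose $(h_\alpha)\in\mathcal F_n$ is orthogonal to all of them. Fix $\xi\in V^{\otimes n}$. Let $\mu_\alpha$ be the image of the locally finite complex measure
$$\langle h_\alpha,(p_{t_1}\otimes\dots\otimes p_{t_k})\xi\rangle\,d\sigma^{\otimes k}$$
under the diagonal embedding $T^k\to T^n$ in (8). Testing with $F=g\xi$, for $g\in C_c(T^n)$, gives $\sum_\alpha\mu_\alpha=0$.

Since $\sigma$ is non-atomic, $\mu_\alpha$ is concentrated on the points whose maximal runs of equal consecutive coordinates have lengths $n_1,\dots,n_k$. These sets are disjoint for different $\alpha$, so every $\mu_\alpha$ vanishes. Letting $\xi$ run over a basis gives $h_\alpha=0$.

For injectivity, note that $P(F)_{(1,\dots,1)}=F$ and that $\sigma$ has full support. ∎

### 4.2. The equivalences

**1 ⇒ 2.** Let $0\ne F\in\mathcal D_n$, and write $P(F)=Q\Omega$ with $Q\in\mathbf{CP}$. If $Q_m$ is the top kernel of $Q$, then the top component of $Q\Omega$ is $P(Q_m)\ne0$. Hence $m=n$ and $Q_n=F$. By induction on the degree, $P(\mathbf{CP})=\mathbf{CP}\,\Omega$. This space is invariant under every $X(f)$.

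**2 ⇒ 3.** Define measurable coefficients by
$$\lambda_t(x)=L_t^0(x)|_V,\qquad\gamma_t(x,y)z=L_t^-(x)p_t(y\otimes z).$$
Let $F\in\mathcal D_n$. By hypothesis, the components of $X(f)P(F)$ in $\mathcal F_n$ and $\mathcal F_{n-1}$ are $P(F^0)$ and $P(F^-)$ for some continuous kernels $F^0,F^-$.

Comparing the components indexed by $(1,\dots,1)$ gives, almost everywhere,
$$F^0(t_1,\dots,t_n)=(\lambda_{t_1}(f(t_1))\otimes1)F(t_1,\dots,t_n), \tag{9}$$
$$\begin{aligned}F^-(t_1,\dots,t_{n-1})={}&\int\big((f(s),\cdot)\otimes1\big)F(s,t_1,\dots,t_{n-1})\,\sigma(ds)\\&+\Gamma_{t_1}(f(t_1))F(t_1,t_1,t_2,\dots,t_{n-1}).\end{aligned} \tag{10}$$
The last term is absent for $n=1$, and the integral is a continuous function.

Take $n=1$ in (9) and $n=2$ in (10), with $f$ and $F$ constant when their variables lie in a given relatively compact open set. It follows that $\lambda_t$ and $\gamma_t$ have continuous versions on that set. These versions agree on overlaps, because $\sigma$ has full support. We use them from now on. Both sides of (9) and (10) are then continuous, so these identities hold *everywhere*, including on the diagonals.

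Now compare the components indexed by the one-part compositions $(n)$ and $(n-1)$, using (9) and (10) on the main diagonal. The contribution of $a^-(f)$, which comes from the component $(1,n-1)$, cancels the integral in (10). What remains is
$$L^0_t(x)p_t\xi=p_t(\lambda_t(x)\otimes1)\xi,\qquad L_t^-(x)p_t\xi=p_t\Gamma_t(x)\xi$$
for almost every $t$, where $x=f(t)$ and $\xi=F(t,\dots,t)$. Countably many choices of $f$ and $F$ cover all basis vectors and all of $T$. So, outside a single null set,
$$x\,p_t\xi=p_tS_t(x)\xi\qquad(x\in V,\ \xi\in\mathcal P). \tag{11}$$

By induction on the degree, $q=p_t\rho_tq$ in $H_t$. Hence
$$R_t(xq)=\langle x^*,q\rangle_{H_t}=(x,[\rho_tq]_1).$$
By Lemma 1, for almost every $t$ we have $R_t=R_{\lambda_t,C_t}$, the pair $(\lambda_t,C_t)$ is admissible, and $C_t\ge0$. The last two properties hold for all $t$ by continuity.

**3 ⇒ 1.** By Lemma 1(b), for $\xi\in V^{\otimes n}$ the polynomial $\rho_t^{-1}\xi$ has leading term $\xi$ and is orthogonal to all polynomials of lower degree. It therefore represents $p_t\xi$, and (11) holds almost everywhere.

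Define continuous kernels $F^0,F^-$ by (9) and (10), and put $Y(f)F=f\otimes F+F^0+F^-$. This is the operator described by (4). Formulas (8) and (11) give, component by component,
$$X(f)P(F)=P(Y(f)F).$$

Put $\Phi(f_1\otimes\dots\otimes f_n)=Y(f_1)\cdots Y(f_n)1$. Each term is formed by restriction to diagonals, multiplication by continuous matrix functions, and integration against $\sigma$. The same formula therefore defines a map $\Phi:\mathbf{CP}\to\mathbf{CP}$. It is unitriangular, hence bijective.

The identity $F\Omega=P(\Phi F)$ holds for product kernels, and by approximation for all kernels. Thus $P(F)=(\Phi^{-1}F)\Omega$ is a continuous polynomial.

Finally, Lemma 1(c) and the continuity of the coefficients show that $a^0(f)$, and hence $X(f)$, is bounded. By (3), $\tau$ is tracial if and only if almost every $R_t$ is tracial. By continuity, this is equivalent to traciality of every $R_{\lambda_t,C_t}$. ∎

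## 5. Proof of Theorem B

Write $x\circ y=\lambda(x)y$.

### 5.1. From a pair to a functional

Let $(A,B)$ be a Meixner pair. Invariance of the form gives $\lambda(x)^\dagger=\lambda(x^*)$. It also shows that the commuting left and right actions of $B$ on $V$ preserve adjoints.

Let $e^i_{kl}$ be matrix units of $B$. Then $E(a)=\sum_{i,k,l}\theta_i^{-1}(a,e^i_{kl})e^i_{lk}$, so (5) gives
$$C=-\sum_i\frac{n_i}{\theta_i}\Pi_i,\qquad\Pi_i(y\otimes z)=\frac1{n_i}\sum_{k,l}ye^i_{kl}\otimes e^i_{lk}z. \tag{12}$$
The first leg of $C$ consists of right multiplications by $B$. These commute with $\lambda(x)$ and with left multiplications by $B$. Hence $(\lambda,C)$ is admissible.

The matrix unit relations show that the $\Pi_i$ are mutually orthogonal projections. They are non-zero because both actions of $B$ are faithful. So the non-zero eigenvalues of $C$ are exactly the numbers $-n_i/\theta_i$. The two positivity criteria now follow from Lemma 1(b) and Corollary 3.

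For traciality we use the standard device of commuting left and right operators. Put $S'(z)\xi=(S(z^*)\xi^*)^*$. This is the mirror image of $S(z)$, acting at the right end of a tensor.

In degrees at least four, $S(x)$ and $S'(z)$ act on different factors and commute. On $y$, on $y\otimes y'$, and on $y\otimes y'\otimes y''$, their commutator equals, respectively,
$$x\circ(y\circ z)+xE(yz)-(x\circ y)\circ z-E(xy)z,$$
$$(x\circ y)E(y'z)-x\circ(yE(y'z))+(E(xy)y')\circ z-E(xy)(y'\circ z),$$
$$E(xy)(y'E(y''z))-(E(xy)y')E(y''z).$$
The first is the $V$-component of $x(yz)-(xy)z$, so it is zero. The other two vanish by associativity and because $E$ is a bimodule map.

Since $S(x)y=S'(y)x$, we obtain
$$\rho(x_1\cdots x_n)=S'(x_n)\cdots S'(x_2)x_1.$$
Equivalently, $\rho(q^*)=\rho(q)^*$. Therefore
$$R(qx)=\overline{R(x^*q^*)}=\overline{(x^*,[\rho q]_1^*)}=R(xq),$$
so $R$ is tracial.

### 5.2. From a functional to a pair

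Let $R$ be a tracial quadratic cumulant functional. By Lemma 1, $(\lambda,C)$ is admissible.

By (1), the form $(x,y\circ z)$ is cyclic. Since $R$ is hermitian, it follows that $(x\circ y)^*=y^*\circ x^*$. Moreover,
$$R(wxyz)=(w\circ x,y\circ z)+(w,\gamma(x,y)z).$$
Rotating the word by two letters and by one letter gives, respectively,
$$(\gamma(x,y)z,w)=(\gamma(z,w)x,y), \tag{13}$$
$$x\circ(y\circ z)+\gamma(x,y)z=(x\circ y)\circ z+\gamma(y,z)^\top x. \tag{14}$$

**The algebra $B$.** Let $B\subset\operatorname{End}V$ be the algebra generated by the operators $\gamma(x,y)$, without adjoining the identity. Since $\gamma(x,y)^\dagger=\gamma(y^*,x^*)$, it is a $C^*$-algebra.

The $\gamma(x,y)$ span the second-leg slices of $C$. By (13), their transposes span the first-leg slices. Thus (2) says that $B^\top$ commutes with $B$ and with every $\lambda(x)$. This use of slices is familiar from commuting local Hamiltonians [BV].

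Put $xb=b^\top x$. Then $V$ is a $B$-bimodule, with $(xb,y)=(x,by)$ and $(bx)^*=x^*b^\dagger$. We have
$$x\circ(yb)=(x\circ y)b,\qquad(bx)\circ y=b(x\circ y),\qquad(xb)\circ y=x\circ(by). \tag{15}$$
The first identity is the commutation just noted, and the second follows by applying $*$. For the third, cyclicity gives
$$(w,(xb)\circ y)=(y,(w\circ x)b)=(by,w\circ x)=(w,x\circ(by)).$$

Replace $x$ by $bx$ in (14), and subtract $b$ times (14). By (15), all terms cancel except $\gamma(bx,y)z-b\gamma(x,y)z$. Taking adjoints as well, we get
$$\gamma(bx,y)=b\gamma(x,y),\qquad\gamma(x,yb)=\gamma(x,y)b. \tag{16}$$
In particular, the $\gamma(x,y)$ span $B$ linearly.

By (13), the operator $\gamma(x,y)$ is determined by the numbers $(b'x,y)$ for $b'\in B$. Now $(b'xb,y)=(b'x,by)$ and $(b'(x\circ y),z)=(b'x,y\circ z)$. Hence
$$\gamma(xb,y)=\gamma(x,by),\qquad\gamma(x\circ y,z)=\gamma(x,y\circ z). \tag{17}$$

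**The algebra $A$.** On $A=B\oplus V$ define
$$(b+x)(b'+y)=\big(bb'-\gamma(x,y)\big)+\big(by+xb'+x\circ y\big).$$
For three factors in $V$, associativity is (14) together with the second identity in (17). For exactly one factor in $B$, it is (15), (16) and the first identity in (17). The other cases are the bimodule axioms and associativity of $B$. The involution $b+x\mapsto b^\dagger+x^*$ makes $A$ a $*$-algebra.

**The form.** Declare $B\perp V$ and set
$$(b,\gamma(x,y))=-(bx,y).$$
By (13), this is a well-defined symmetric bilinear form on $B$. It is non-degenerate because $B\subset\operatorname{End}V$.

Invariance means that $(aa',a'')$ is cyclic. This is known on $V^3$, and the expression vanishes when exactly two arguments lie in $B$. For exactly one argument in $B$, we have $(b,xy)=(bx,y)=(yb,x)$. On $B^3$, invariance follows from
$$(bb',\gamma(x,y))=-(bb'x,y)=(b,b'\gamma(x,y)).$$
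Finally, $(b^*,y^*x^*)=(b^*y^*,x^*)=\overline{(b,xy)}$, so the form is compatible with $*$. Thus $(A,B)$ is a Meixner pair, and (5) holds.

**Uniqueness.** Consider any Meixner pair. If $b\in B$ is orthogonal to all $E(xy)$, then $(bx,y)=0$ for all $x,y\in V$, so $b=0$. Hence the $E(xy)$ span $B$.

The faithful action on $V$ therefore identifies $B$ with the span of the $\gamma(x,y)$. The product, involution and form are then forced to be the ones just constructed. The only choice is that of a self-adjoint orthonormal basis of $V$, which accounts for $O(d)$. ∎

## 6. Proof of Theorem C

### 6.1. The listed pairs are Meixner pairs

The cores are Frobenius $*$-algebras, by their definitions and cyclicity of the trace.

A Pascal core is negative definite. A chiral core is negative on its diagonal blocks and positive on its off-diagonal blocks. A hyperbolic core is non-degenerate and has an isotropic subspace of half its dimension; the same holds for $B_0\oplus B_0\varepsilon$. The spaces $U$ and $A_+$ are positive definite.

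Hence the negative index of $A$ equals the dimension of the sum $B_-$ of the non-binomial blocks. By the condition on the weights, $B_-$ is negative definite. So $B_-^\perp$ is positive definite, and so is $V\subset B_-^\perp$.

A block of $B$ annihilates $V$ exactly when it is an ideal of $A$. This happens only for a Pascal block killed by $\psi$, or for a binomial block equal to a simple summand of $A_+$. Both cases are excluded.

### 6.2. Every Meixner pair is listed

First assume that $B$ is negative definite. Faithfulness will not be needed in Steps 1–4. We use three observations.

**(a)** *A $B$-sub-bimodule of $A$ on which $\langle a,a\rangle\le0$ is isomorphic to a sum of distinct blocks of $B$.* Indeed, it meets $V$ trivially, so $E$ embeds it in $B$ as an ideal.

**(b)** *Let $\pi:B\to D$ be a homomorphism into a unital algebra, and suppose that $D$ is isomorphic, as a $B$-bimodule, to an ideal $B'$ of $B$. Then $\pi$ maps $B'$ isomorphically onto $D$ and kills the other blocks.* Indeed, $\ker\pi$ is the left annihilator of $D$, which is the complementary ideal, and $\dim D=\dim B'$.

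**(c)** *A finite-dimensional $B$-module or bimodule with a non-degenerate invariant hermitian form is an orthogonal sum of a positive and a negative submodule.* To see this, choose an invariant positive definite inner product and take the spectral subspaces of the Gram operator.

Let $A_s$ be the sum of all ideals of $A$ that are isomorphic to full matrix algebras. Its unit is central and self-adjoint in $A$. Hence $A=A_s\oplus Z$ is an orthogonal sum of $*$-ideals, and $Z$ has no ideal isomorphic to a full matrix algebra.

The simple summands of $A_s$ are permuted by $*$. They are orthogonal for the bilinear form, which on each of them is a non-zero multiple of $\operatorname{Tr}(ab)$.

**Step 1: two summands exchanged by $*$.** Each of the two is isotropic for $\langle\cdot,\cdot\rangle$. By (a) and (b), a single block of $B$ projects isomorphically onto the first summand, and the other blocks project to zero. Applying $*$ gives the same statement, with the same block, for the second summand.

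With these identifications the two summands form a hyperbolic core. Interchanging them if necessary, we get $\operatorname{Im}\zeta\ge0$.

**Step 2: a $*$-invariant summand $M_N$.** Here the form is $\zeta\operatorname{Tr}(ab)$ with $\zeta$ real. Every involution of $M_N$ is the adjoint for some non-degenerate hermitian form on $\mathbb C^N$. Applying (c) to $\mathbb C^N$, we may assume that $a^*=Ja^\dagger J$ with $J=\operatorname{diag}(1_p,-1_q)$, and that $B$ projects into $M_p\oplus M_q$.

The hermitian form has the sign of $\zeta$ on the diagonal blocks and the opposite sign on the off-diagonal blocks.

Suppose $\zeta<0$. By (a) and (b), an ideal of $B$ projects isomorphically onto $M_p\oplus M_q$, and the other blocks project to zero. This is a Pascal core if $pq=0$, and a chiral core otherwise.

Suppose $\zeta>0$ and $pq\ne0$. Then $M_{p\times q}\oplus M_{q\times p}$ is negative. By (a), its first summand contains a copy of some block of $B$. Applying $*$, so does the second. The same block then occurs twice, contradicting (a).

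So if $\zeta>0$, the summand is a positive definite $C^*$-algebra. Let $A_+$ be the sum of all such summands.

**Step 3: the ideal $Z$.** Let $N$ be the largest nilpotent ideal of $Z$, and let $M=N^\perp\cap Z$. Both are $*$-ideals, and $Z/N$ is a direct sum of matrix algebras, possibly zero.

As a $Z$-bimodule, $M$ is dual to $Z/N$, and hence isomorphic to $Z/N$. Therefore $NM=MN=0$, and $M$ is a sum of minimal ideals of $Z$. A minimal ideal not contained in $N$ would be isomorphic, as an algebra, to a simple summand of $Z/N$. This is excluded, so $M\subset N$. In particular, $M$ is isotropic.

By (a) and (b), an ideal $B_0$ of $B$ projects isomorphically onto $Z/N$. The other blocks project into $N$. Being spanned by idempotents, they project to zero. Identify $B_0$ with its image in $Z$, so that $Z=B_0\oplus N$. The form of $Z$ restricts to $-\sum s_i\operatorname{Tr}(b_ib_i')$ on $B_0$, for some real numbers $s_i$.

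The form pairs $B_0$ and $M$ perfectly. For $c\in B_0$, let $c\varepsilon\in M$ be defined by $(b,c\varepsilon)=\sum_i\operatorname{Tr}(b_ic_i)$. This identifies $M$ with $B_0\varepsilon$, compatibly with the bimodule structure and the involution.

Let $U$ be the orthogonal complement of $B_0\oplus M$ in $Z$. It is a non-degenerate, $*$-invariant bimodule, and $N=U\oplus M$.

We claim that $U$ is positive definite. Let $U_-$ be its negative part, as in (c). By (a) applied to $M\oplus U_-$, the bimodule $U_-$ is isomorphic to a sum of blocks outside $B_0$. Those blocks act as zero on $Z$, so $U_-=0$.

Thus $N/M$ is a nilpotent $*$-algebra with a positive definite invariant form. Multiplication by a self-adjoint element of $N/M$ is both self-adjoint and nilpotent, hence zero. So $N^2\subset M$, and the product $uv\in M$ is determined by
$$(b,uv)=(bu,v)\qquad(b\in B_0,\ u,v\in U). \tag{18}$$

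Adjoin a unit to $B_0$, which adds a block $\mathbb C$ with index $0$. As a Hilbert bimodule,
$$U=\bigoplus_{i,j}M_{n_i\times n_j}\otimes W_{ij}.$$
By Schur's lemma, the involution is $\dagger$ tensored with antiunitaries $W_{ij}\to W_{ji}$, those for $(i,j)$ and $(j,i)$ being mutually inverse. Choose orthonormal bases matched by these antiunitaries, and fixed by them when $i=j$. The basis vectors are the arrows of a multigraph. Formula (18) now gives exactly the product of the gamma core.

**Step 4: assembling the pieces.** The non-positive bimodules used in Steps 1–3 are mutually orthogonal. By (a) applied to their sum, no block of $B$ belongs to two cores. Every block belongs to some core, since otherwise it would lie in the positive definite algebra $A_+$.

Let $\psi$ be the projection of $B$ to $A_+$. Then (6) holds, and $\theta_i<0$ forces $s_i>0$.

**Step 5: general $B$.** Write $B=B_-\oplus B_+$ according to the signs of the weights. The space $B_-^\perp=B_+\oplus V$ is positive definite, so Steps 1–4 apply to $(A,B_-)$.

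The algebra $B_+$ annihilates the unit of $B_-$ on both sides. The two-sided annihilator of this unit in the cores is the span of the loops at the vertex $0$, on which the product is zero. Since $B_+$ is spanned by idempotents, its projection to the cores vanishes. So $B_+\subset A_+$, and its blocks are binomial. Faithfulness gives the remaining restrictions, as in Section 6.1.

**Invariants.** The ideal $Z$, the minimal $*$-ideals of $A_s$, the projections of $B$ to them, and the bimodule $U$ are all canonically determined by $(A,B)$. The listed data are sizes, multiplicities and coefficients of the form on these objects, so they are invariants. Conversely, they determine the pair by construction. ∎

## 7. Consequences

### The case of diagonal $C$

The laws called free Meixner states in [A1, A2] have diagonal $C$ and real moments. The tracial ones can now be listed.

**Corollary 5.** *A tracial free Meixner law with diagonal $C$ is a free product, over a partition of the variables, of laws with scalar $C$. In $d$ variables, the tracial laws with scalar $C$ and real moments form exactly $2d+4$ families.*

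*Proof.* If $C$ is diagonal, the $\gamma(x,y)$ are diagonal matrices. Then $B$ is commutative and $xb=b^\top x=bx$, so $B$ is central in $A$. Its minimal projections are coordinate projections. They split the pair into summands in which $B=0$ or $B=\mathbb C1_A$. On each summand $C$ is scalar by (12), and mixed cumulants vanish by (7).

For scalar $C$, the moments are real if and only if $A$ is commutative. Indeed, reality and traciality give $R(xyz)=R(xzy)$, so $\circ$ is commutative, while $\gamma(x,y)$ is a fixed multiple of $(x,y)1$. Conversely, in a commutative $A$ the self-adjoint elements are closed under products and under $E$, so (7) gives real cumulants.

Theorem C now leaves the following cases.

| Type | $A$ | Number of families |
|---|---|---|
| $B=0$ | $\mathbb C^k\oplus(d-k\text{ loops at }0)$, $0\le k\le d$ | $d+1$ |
| Binomial | $\mathbb C^{d+1}$ | $1$ |
| Pascal | core $\oplus\ \mathbb C^d$ | $1$ |
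| Hyperbolic | core $\oplus\ \mathbb C^{d-1}$ | $1$ |
| Gamma | core with $r$ loops $\oplus\ \mathbb C^{d-1-r}$, $0\le r<d$ | $d$ |

The total is $2d+4$. ∎

This is the same count as in Casalis's classical theorem. For $d=1$ it gives the six known types.

### A law outside the diagonal class

Take one chiral core with parameter $s$, and nothing else. The self-adjoint elements of $V$ are the matrices $ih$, with $h$ hermitian and block off-diagonal. In terms of $h$, we have $\lambda=0$ and $\gamma(h,h')h''=hh'h''$. By (7), the odd cumulants vanish and
$$R(h_1\otimes\cdots\otimes h_{2k})=\frac sk\binom{2k-2}{k-1}\operatorname{Tr}(h_1\cdots h_{2k}).$$
Here $B$ is not central, so no rotation makes $C$ diagonal. With $A=M_2$, this already gives a tracial Meixner noise with two components whose local law lies outside the diagonal class.

### Convolution powers

Multiplying the form on $A$ by $u>0$ multiplies all free cumulants by $u$. So, by Theorem B, a tracial free Meixner law $\varphi$ has a positive convolution power $\varphi^{\boxplus u}$ if and only if $u\ge n_i/\theta_i$ for every binomial block.

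## References

[A1] M. Anshelevich, *Orthogonal polynomials with a resolvent-type generating function*, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0410482.

[A2] M. Anshelevich, *Free Meixner states*, Comm. Math. Phys. 276 (2007); arXiv:math/0702158.

[AM1] M. Anshelevich, J. Mashburn, *Some Fock spaces with depth two action*, arXiv:2103.13936.

[AM2] M. Anshelevich, J. Mashburn, *Fock representation of free convolution powers*, arXiv:2207.12481.

[BB] M. Bożejko, W. Bryc, *On a class of free Lévy laws related to a regression problem*, J. Funct. Anal. 236 (2006), 59–77.

[BL] M. Bożejko, E. Lytvynov, *Meixner class of non-commutative generalized stochastic processes with freely independent values I. A characterization*, Comm. Math. Phys. 292 (2009), 99–129.

[BLR] M. Bożejko, E. Lytvynov, I. Rodionova, *An extended anyon Fock space and noncommutative Meixner-type orthogonal polynomials in infinite dimensions*, arXiv:1309.6784.

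[BV] S. Bravyi, M. Vyalyi, *Commutative version of the local Hamiltonian problem and common eigenspace problem*, Quantum Inf. Comput. 5 (2005).

[Ca] M. Casalis, *The $2d+4$ simple quadratic natural exponential families on $\mathbb R^d$*, Ann. Statist. 24 (1996), 1828–1854.

[GSS] P. Glockner, M. Schürmann, R. Speicher, *Realization of free white noises*, Arch. Math. 58 (1992).

[HK] R. S. Huerfano, M. Khovanov, *A category for the adjoint representation*, J. Algebra 246 (2001).

[LR] E. Lytvynov, I. Rodionova, *Meixner class of orthogonal polynomials of a non-commutative monotone Lévy noise*, arXiv:1609.09263.

[NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.
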